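\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\def\cS{\mathsf S}
\def\cK{\mathsf K}
\def\cT{\mathsf T}

\title[Powers of Birman-Ko-Lee generators]{Subgroups of braid groups generated by powers of Birman-Ko-Lee generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Nordskova and Van den Bergh found the Hurwitz orbit and stabilizer of every tuple of basis elements of a free group. We do the same for every tuple of standard generators, with arbitrary repetitions, in an Artin group that is right-angled, of large type, triangle-free, or a graph product of such groups. The orbit consists of all tuples of conjugates of generators with the right product. The stabilizer is generated by powers of Birman-Ko-Lee generators. This solves the membership problem for subgroups of braid groups generated by such powers when the exponents are all odd or all at most two.
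\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of results}
Write $\sigma_1,\dots,\sigma_{n-1}$ for the standard generators of the braid group $B_n$, and
\[
a_{ij}=(\sigma_i\cdots\sigma_{j-2})\sigma_{j-1}(\sigma_i\cdots\sigma_{j-2})^{-1}\qquad(i<j)
\]
for the Birman-Ko-Lee generators \cite{BKL}. The Hurwitz action of $B_n$ on $n$-tuples over a group is
\[
\sigma_i(\dots,g_i,g_{i+1},\dots)=(\dots,g_{i+1},g_{i+1}^{-1}g_ig_{i+1},\dots).
\]
Nordskova and Van den Bergh \cite[Theorem 2.6]{NV} consider a tuple $u$ of basis elements of a free group, repetitions allowed. They prove that its stabilizer is generated by the $a_{ij}$ with $u_i=u_j$, and they describe its orbit.

The power $a_{ij}^m$ fixes a tuple as soon as its $i$th and $j$th entries satisfy the braid relation of length $m$. So the natural setting for their theorem is an Artin group $A$, with standard generating set $S$ and Coxeter matrix $(m_{st})$, where $m_{ss}=1$. For $u\in S^n$ put
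\[
E_u=\bigl\langle\, a_{ij}^{m_{u_iu_j}}\ \bigm|\ i<j,\ m_{u_iu_j}<\infty\,\bigr\rangle\subset B_n .
\]
We use the following condition on the Coxeter matrix.
\begin{itemize}
\item[(L)] If $r,s,t$ are distinct and $m_{rs},m_{st},m_{tr}$ are all finite, then they are all at least $3$.
\end{itemize}
Call $A$ \emph{admissible} if it is a graph product of Artin groups satisfying (L). Groups of large type and triangle-free Artin groups satisfy (L). Right-angled Artin groups are admissible as well.

\begin{theorem}[Theorem \ref{th:main}(2)]\label{th:stab}
If $A$ is admissible, then the stabilizer of any $u\in S^n\subset A^n$ is $E_u$.
\end{theorem}

\begin{theorem}[Theorem \ref{th:main}(1)]\label{th:orbit}
If $A$ is admissible, then the orbit of any $u\in S^n$ consists of all $n$-tuples of conjugates of elements of $S$ with product $u_1\cdots u_n$.
\end{theorem}

The theorem of \cite{NV} is the case where $m_{st}=\infty$ for all $s\ne t$.

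\begin{example}
If $S=\{x,y\}$ and $m_{xy}=m<\infty$, the stabilizer of $(x,y,x,y)$ is generated by $a_{13}$, $a_{24}$ and $a_{12}^m$.

For $A=\langle x_1,x_3\rangle\times\langle x_2,x_4\rangle$ and $u=(x_1,x_2,x_3,x_4)$, we find that $a_{12}^2,a_{23}^2,a_{34}^2,a_{14}^2$ generate the group of pure braids in which both pairs of strands $\{1,3\}$ and $\{2,4\}$ have linking number zero. Compare \cite[Example 1.12]{survey}.
\end{example}

Every subgroup generated by powers of the $a_{ij}$ has the form $E_u$ (see \S\ref{sec:member}). This gives the following consequence.

\begin{corollary}\label{cor:member}
Let $H\subset B_n$ be generated by positive powers of some of the $a_{ij}$. Suppose the exponents are all odd, or all at most $2$. Then $H$ is the stabilizer of an explicit tuple in an Artin group, and membership in $H$ is decidable.
\end{corollary}

\subsection{Earlier work}
For $A=B_3$, Theorem \ref{th:orbit} is due to Orevkov \cite[Corollary 3]{Or}, and L\"onne \cite{Lo1} computed the stabilizers of some short tuples. L\"onne also studied presentations of subgroups generated by powers of the $a_{ij}$ \cite{Lo2}.

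For tuples \emph{without} repetitions, Kluitmann conjectured that $E_u$ is even the stabilizer of the image of $u$ in the Coxeter group. This is known in types $ADE$, and in large type by work of Kluitmann and O'Brien; see \cite{OB} and the survey \cite{survey}. With repetitions the Coxeter version is false, so these results do not apply. For example, if $m_{st}=\infty$, the square of the full twist fixes $(s,s,t)$ in the Coxeter group but does not lie in $E_u=\langle\sigma_1\rangle$.

Our diagrams are charts in the sense of Kamada \cite{Ka}. They extend the arc diagrams of \cite{NV}. We simplify them by a curvature count, in the tradition of Appel and Schupp \cite{AS} and of the weight test \cite{BP,Ge}. The stabilizer is then found by a confluence argument in the style of Newman's lemma.

\subsection{What remains open}
We expect Theorems \ref{th:stab} and \ref{th:orbit} to hold for all Artin groups, but we do not prove this. Our count does not cover $B_4$, for instance, or the triangle with labels $2,4,4$. When $A$ is a braid group and $u$ spells the full twist, the orbit statement is the braid form of the symplectic isotopy problem. That case has recently been treated with pseudoholomorphic curves \cite{LLS}.

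\section{Preliminaries and statement of the main result}
\subsection{Artin groups}
Let $F$ be the free group on the finite set $S$, and let $\langle st\rangle_k$ be the alternating word $sts\cdots$ of length $k$. The group $A$ is the quotient of $F$ by the relations $\langle st\rangle_m=\langle ts\rangle_m$ for $m=m_{st}<\infty$.

Suppose $S=\bigsqcup_vS_v$, and that for $s\in S_v$, $t\in S_w$, $v\ne w$, the label $m_{st}$ lies in $\{2,\infty\}$ and depends only on $v,w$. Then $A$ is a \emph{graph product} of the Artin groups $A_v$ on the sets $S_v$.

\subsection{Half twists}
Let $D$ be a disk with punctures $p_1,\dots,p_n$ on its horizontal diameter and a base point at the bottom. We identify $B_n$ with its mapping class group. The clockwise half twist along an arc $\nu$ is denoted by $H_\nu$. Then $a_{ij}=H_{A_{ij}}$, where $A_{ij}$ joins $p_i$ to $p_j$ below the diameter. Using the standard clockwise loops around the punctures, we view a tuple as a homomorphism $\phi$ from the fundamental group of the punctured disk. The Hurwitz action is then $b\cdot\phi=\phi\circ b^{-1}$.

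Induction on $k\ge1$ gives, in $F^2$,
\begin{equation}\label{eq:pair}
\sigma_1^{-k}(s,t)=\bigl(\langle st\rangle_{k+1}\langle st\rangle_k^{-1},\ \langle st\rangle_k\langle st\rangle_{k-1}^{-1}\bigr).
\end{equation}

\begin{lemma}\label{lem:two}
For $s,t\in S$ and $k\ge1$, the braid $\sigma_1^k$ fixes $(s,t)\in A^2$ if and only if $m_{st}$ is finite and divides $k$.
\end{lemma}
\begin{proof}
The product of the entries is preserved. So by \eqref{eq:pair} the pair is fixed exactly when $\langle st\rangle_k=\langle ts\rangle_k$. This holds for $k=m_{st}$. Conversely, it implies $(st)^k=1$ in the Coxeter group, where $st$ has order $m_{st}$.
\end{proof}

Applying the lemma in a neighborhood of $A_{ij}$ shows that $E_u$ fixes $u$.

\subsection{Main result}
Let $\mathcal X_u\subset A^n$ be the set of tuples of conjugates of elements of $S$ with product $u_1\cdots u_n$. It is stable under $B_n$.

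\begin{theorem}\label{th:main}
Let $A$ be admissible and $u\in S^n$.
\begin{enumerate}
\item The orbit of $u$ is $\mathcal X_u$.
\item The stabilizer of $u$ is $E_u$.
\end{enumerate}
\end{theorem}

Section \ref{sec:diagrams} applies to all Artin groups. Under condition (L), we prove (1) in \S\ref{sec:trans} and (2) in \S\ref{sec:stab}. Graph products are treated in \S\ref{sec:graph}.

\section{Diagrams}\label{sec:diagrams}
\subsection{Diagrams and their monodromy}
Fix $u\in S^n$, and let $q_i\in\partial D$ lie vertically above $p_i$.

\begin{definition}
A \emph{diagram} is a finite graph $P$ embedded in $D$, possibly together with circles that carry no vertex. It meets $\partial D$ only in the $q_i$. Edges and circles are oriented and labeled by $S$. There are three kinds of vertices.
\begin{itemize}
\item Each puncture has a single edge, its \emph{stem}, which points away from it. The puncture gets the label of its stem.
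\item Each $q_i$ has a single edge, which points towards it and has label $u_i$.
\item The other vertices are \emph{crossings}. A crossing has a \emph{type} $\{s,t\}$, with $s\ne t$, and an \emph{order} $m=m_{st}<\infty$. It has $m$ consecutive incoming edges, the \emph{inputs}, and $m$ consecutive outgoing edges, the \emph{outputs}. Both are numbered from left to right, looking along the edges. The inputs spell one of the words $\langle st\rangle_m$, $\langle ts\rangle_m$ and the outputs spell the other. Inputs $1$ and $m$ are \emph{extreme}.
\end{itemize}
\end{definition}

We consider diagrams up to isotopy fixing $\partial D$ and the punctures. The components of $D\setminus P$ are the \emph{regions}. A component of $P$ that misses $\partial D$ is \emph{closed}. Every component contains as many punctures as points $q_i$. Hence a closed component neither contains nor encloses a puncture.

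A path reads $s$ when it crosses an edge labeled $s$ from left to right, and $s^{-1}$ when it crosses the other way. This defines the \emph{free monodromy} $\pi_1(D\setminus V)\to F$, where $V$ is the set of punctures and crossings. A loop around a crossing reads a relator, so we also obtain a tuple in $A^n$, the \emph{monodromy} of $P$. Taking monodromy commutes with the action of $B_n$.

Every element of $\mathcal X_u$ is the monodromy of a diagram. Indeed, choose words for the conjugating elements, and draw edges spelling them across the standard paths from the base point to the punctures. The complement of these paths is a disk whose boundary word is trivial in $A$. Fill it with the dual of a van Kampen diagram.

Let $P_0$ consist of the segments $[p_i,q_i]$. A diagram without crossings or circles is called \emph{trivial}. It equals $bP_0$ for a unique $b\in B_n$, and its monodromy is $b\cdot u$. We also use all these notions in smaller disks whose boundary reads a positive word.

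\subsection{Free equivalence}
Two diagrams are \emph{freely equivalent} if, after an isotopy, they have the same set $V$ and the same free monodromy.

Suppose that an arc in a region joins two points on edges or circles with the same label, and approaches both from the left or both from the right. The \emph{bridge move} along this arc cuts at the two points and reconnects along two parallel copies of the arc.

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item Two diagrams are freely equivalent if and only if they are related by bridge moves and by insertions and deletions of small circles.
\item Let $U\subset D$ be a disk, or an annulus without vertices. Let $M$ be a piece of diagram in $U$ with the same vertices as $P\cap U$ and with conjugate free monodromy. Then $P$ is freely equivalent to a diagram that equals $M$ in $U$ and equals $P$ outside a neighborhood of $U$.
\end{enumerate}
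\end{lemma}
\begin{proof}
A diagram is the preimage of the midpoints of the edges under a map from $D\setminus V$ to a bouquet of circles. The word around each vertex is cyclically reduced and is not a proper power. Therefore, after rotating near the vertices, two freely equivalent diagrams agree near $V\cup\partial D$ and read the same element of $F$ along every path with ends there. The bouquet is aspherical, so the two maps are homotopic relative to a neighborhood of $V\cup\partial D$. A generic homotopy produces the moves in (1). The converse is clear. Part (2) is the homotopy extension property.
\end{proof}

\subsection{Reductions and twists}
A \emph{dipole edge} runs from output $i$ of a crossing to input $i$ of a crossing of the same type. The two crossings are distinct, because input $i$ and output $i$ of one crossing have different labels. The boundary of a neighborhood of a dipole edge reads $1\in F$.

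An \emph{extreme stem} is a stem which is an extreme input. Suppose it is input $1$. The inputs then spell $sw$ and the outputs spell $ws'$, for letters $s,s'$. The boundary of a neighborhood of the stem reads $ws'w^{-1}$. The case of input $m$ is symmetric.

These two kinds of edges are the \emph{reducing edges}. An arc $\mu$ is \emph{reducing} if it is a reducing edge of a freely equivalent diagram. We can then refill a neighborhood of $\mu$ without crossings. The result $P/\mu$, a \emph{reduction} of $P$, is well defined up to free equivalence. It has fewer crossings than $P$ and the same monodromy.

Let $e$ be an extreme input with label $s$. An arc is \emph{aimed at $e$} if it starts at a puncture labeled $s$, reaches the crossing along $e$ or next to it, and reads a power of $s$ in $F$. Such an arc is reducing, by Lemma \ref{lem:free}(2).

Finally, let $\nu$ be an arc that joins punctures labeled $s,t$ and is otherwise disjoint from $P$. If $m_{st}<\infty$, we call $H_\nu^{\pm m_{st}}P$ a \emph{twist} of $P$. Twists preserve the monodromy, by Lemma \ref{lem:two}. For $P=bP_0$ the possible arcs are the $b(A_{ij})$, so
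\begin{equation}\label{eq:twist}
bP_0\text{ and }b'P_0\text{ are related by twists}\iff bE_u=b'E_u .
\end{equation}

\subsection{Diagrams with the same monodromy}
A \emph{dipole move} inserts or removes two crossings such that the outputs of the first are the inputs of the second; without them there are $m$ parallel edges. A \emph{local move} changes a diagram arbitrarily inside a disk whose boundary reads the empty word or one letter of $S$. Such a disk contains at most one puncture.

\begin{lemma}\label{lem:moves}
Diagrams with the same monodromy are related by bridge moves, dipole moves and local moves.
\end{lemma}
\begin{proof}
Let the standard path $\gamma_i$ to $p_i$ read $g$ and $g'$ in the two diagrams, and let $p_i$ have labels $s$ and $s'$. Then $s=ws'w^{-1}$ in $A$, where $w=g^{-1}g'$. So there is a diagram with one puncture, labeled $s'$, and boundary word $s$, in which the path to the puncture reads $w$. Insert it at $p_i$ in the first diagram. Now $\gamma_i$ reads the same element of $A$ in both.

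Along $\gamma_i$ we can insert a canceling pair of letters with a circle, delete one with a bridge move, and apply a defining relation with a dipole move. So we may assume that the diagrams agree outside a disk without punctures.

Let $M,M'$ be their parts in this disk, with common boundary word $w$. Let $\overline M$ be the mirror image of $M$ with all edges reversed. Place $M,\overline M,M'$ side by side. Their boundary words are $w,w^{-1},w$. We can join $\overline M$ to either neighbor and attach the other neighbor to the outside. The two results are freely equivalent. Deleting the closed part, which is a local move, gives $M$ in one case and $M'$ in the other.
\end{proof}

\section{Transitivity}\label{sec:trans}
In this section and the next we assume (L).

\subsection{Visible reductions}\label{sec:visible}
Suppose inputs $k,k+1$ of a crossing are stems, with $k\ge2$. Inputs $k-1$ and $k+1$ have the same label. Perform a bridge move between them along an arc passing behind both punctures. The two stems become inputs $k-1,k$, and the short arc between the punctures stays disjoint from the diagram. We call this a \emph{slide}; it expresses the identity $s(ts)=(st)s$. Repeated slides to the left produce an arc aimed at input $1$. It lies in a thin neighborhood of the crossing and the two stems, and crosses no input other than $2,\dots,k+1$. Slides to the right similarly give an arc aimed at input $m$.

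The \emph{visible reductions} of a diagram are its reducing edges and the following arcs.
\begin{itemize}
\item[(R1)] An arc in a region which starts at a puncture whose stem is a non-extreme input, and is aimed at an extreme input.
\item[(R2)] The arc obtained by sliding to the left two stems that are consecutive non-extreme inputs.
\end{itemize}
An arc of kind (R1) or (R2) \emph{belongs to} the region containing its puncture.

\begin{proposition}\label{prop:exist}
A diagram with a crossing has a reducing edge, or else has visible reductions belonging to two different regions. A closed component with a crossing contains a dipole edge.
\end{proposition}

Given this, every diagram can be reduced until no crossing is left. Deleting the circles then leaves a trivial diagram with the same monodromy. This proves Theorem \ref{th:main}(1) under (L). The rest of the section proves the proposition.

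\subsection{Angles}\label{sec:angles}
Delete the punctures and their stems, and collapse $\partial D$ to a vertex $\infty$. Let $G$ be a component of the resulting graph in the sphere that contains a crossing. Assume that no reducing edge ends at a crossing of $G$.

A corner of a face of $G$ is a \emph{source} if both its edges are outgoing, a \emph{sink} if both are incoming, and a \emph{through corner} otherwise. Each crossing has two through corners. A sink at a crossing \emph{contains} the punctures whose stems were deleted from it. At crossings we write $\cS$ for a source and $\cT$ for a through corner. We write $\cK$ for a sink with no puncture and $\cK^*$ for a sink with one.

When looking from a face, we number inputs and outputs starting from the side of the edge on which that face lies. We write $i$ for the position of an edge at its tail and $i'$ for its position at its head. Position $1$ means that the face has a through corner there. Seen from the other side, position $i$ becomes $m+1-i$. The two edges of a source, and those of a sink containing $c$ punctures, satisfy
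\begin{equation}\label{eq:positions}
i_1+i_2=m+2,\qquad i_1'+i_2'=m+2+c .
\end{equation}

For each order $m$ define three functions.
\begin{itemize}
\item $\beta(1)=1$, $\beta(m)=-1$, and $\beta=0$ otherwise.
\item $\alpha=\beta$ if $m\ge3$, and $\alpha=\beta/2$ if $m=2$.
\item $h(1)=2$; $h(m-1)=1$ if $m\ge3$; $h(d)=3/2$ for $1<d<m-1$; and $h(-d)=-h(d)$.
\end{itemize}
The sum $h(d)+h(m-d)$ does not depend on $d\in\{1,\dots,m-1\}$. It equals $3$ if $m\ge3$.

An edge is \emph{internal} if it joins crossings of the same type, and \emph{external} otherwise. Each side of an edge gets a weight. For an internal edge it is $h(i-i')$; here $i\ne i'$ because there are no dipole edges. For an external edge it is the sum of a term $\alpha(i)$ at the tail and a term $\beta(i')$ at the head. Each term uses the order of its own crossing. If the head is $\infty$, the term at the head is instead minus the term at the tail. The two sides of any edge have opposite weights.

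For a face $f$, let $\Theta(f)$ be the sum of the weights along its boundary, plus $3$ for each source and each sink. If $G$ has $N$ crossings and $E$ edges, it has $2E-2N$ sources and sinks in total. Euler's formula therefore gives
\begin{equation}\label{eq:euler}
\sum_f\bigl(6-\Theta(f)\bigr)=
\begin{cases}6&\text{if }\infty\in G,\\ 12&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Chains}
The external edges cut the boundary of a face into \emph{chains} of corners. A corner at $\infty$ is a chain by itself. Any other chain has a type and an order, and two consecutive chains cannot have the same type. The \emph{angle} $\theta$ of a chain is its share of $\Theta(f)$. It consists of $3$ for each source or sink, the weights of the internal edges, and the adjacent terms of the two external edges.

We speak of a \emph{source chain} if both external edges point away from it, a \emph{sink chain} if both point towards it, and a \emph{through chain} otherwise. A face has equally many source chains and sink chains. A chain not at $\infty$ is a \emph{cusp} if its external edges have the same label.

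An internal edge cannot join two corners $\cT$, as it would be a dipole edge. Let $r$ be the number of sources and sinks in a chain not at $\infty$. If $r=0$, the chain is $\cT$ and $\theta=1+\alpha(1)$. If $r\ge1$, sources and sinks alternate. There are $r-1$ \emph{links} between them, and two \emph{ends}. A link or end is \emph{long} if it contains a corner $\cT$, and \emph{short} otherwise. Their contributions are as follows, where $i,i'\ge2$ are the positions at the source and at the sink.
\[
\begin{array}{l|l|l}
&\text{short}&\text{long}\\ \hline
\text{link}&h(i-i')\ge-2&h(i-1)-h(i'-1)\ge-1\\
\text{end at a source}&\alpha(i)\ge-1&h(i-1)+\alpha(1)\ge2\\
\text{end at a sink}&\beta(i')\ge-1&1-h(i'-1)\ge-1
\end{array}
\]
A short link with $i>i'$ contributes at least $1$. The table gives
\begin{equation}\label{eq:crude}
\theta\ge3r-2(r-1)-2=r .
\end{equation}
Treating $i=2$ and $i>2$ separately, we also get
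\begin{equation}\label{eq:source}
\alpha(m+2-i)+h(i-1)\ge2-\alpha(1)\ge1 .
\end{equation}

Call a face \emph{reduced} if it has the following two properties. First, each of its sinks contains at most one puncture. Second, no edge on its boundary is an extreme input with the same label as one of these punctures. In a reduced face no internal edge joins $\cT$ to $\cK^*$, since the incoming edge of $\cT$ would violate the second property. Moreover, the label changes at every corner at a crossing, except at $\cK^*$.

\begin{lemma}\label{lem:chains}
\begin{enumerate}
\item Sink, through and source chains have angle at least $1$, $3/2$ and $2$ respectively. Every face has $\Theta>0$.
\end{enumerate}
In a reduced face the following also hold.
\begin{enumerate}
\setcounter{enumi}{1}
\item A chain of order at least $3$ that is not a cusp has $\theta\ge2$.
\item A through cusp has $\theta\ge3$.
\item A source cusp has $\theta\ge5$, unless it is $\cS\cK^*\cS$.
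\end{enumerate}
\end{lemma}
\begin{proof}
(1) A corner at $\infty$ has angle at least $3-1-1$. By \eqref{eq:crude} and the table, only the chain $\cS$ remains to be checked. By \eqref{eq:positions}, its two ends together contribute at least $-1$. A face without external edges has $r\ge2$ sources and sinks and $r$ links, so $\Theta\ge r$.

(2) The chain $\cT$ has angle $2$. By (1) and \eqref{eq:crude}, only $\cK$ and $\cT\cK\cT$ remain. By \eqref{eq:positions}, the first has angle at least $2$ and the second has angle $3+2-3=2$.

(3) We may assume $r=2$. The bound \eqref{eq:crude} improves by at least $1$ unless the end at the source is short and the link is short with $i<i'$. The chain is then $\cS\cK$, $\cS\cK\cT$ or $\cS\cK^*$, and only the first is a cusp. In that case $i'\ge3$, so the end at the sink contributes $\beta(m+2-i')=0$.

(4) If $r=1$, the chain is $\cS\cT$, and $\theta\ge5$ by \eqref{eq:source}. By \eqref{eq:crude} we may now assume $r=3$. A long end gives $\theta\ge6$. If both ends are short and a link is long, that link and the adjacent end contribute at least $-1$ by \eqref{eq:source}. Hence $\theta\ge5$. The only cusp left is $\cS\cK^*\cS$.
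\end{proof}

\begin{lemma}\label{lem:face}
A reduced face has $\Theta\ge6$.
\end{lemma}
\begin{proof}
Let $g$ be the number of chains. If $g\ge4$, Lemma \ref{lem:chains}(1) gives $\Theta\ge3g/2\ge6$. There are three other cases.

\emph{Case 1: $g\le3$ and there is a corner at $\infty$.} The other chains are a source chain and at most one through chain. Cancel the two terms on each edge into $\infty$. The corner at $\infty$ then has angle $3$, and an end leading to $\infty$ contributes at least $0$. If $g=2$, the source chain has angle at least $3$. If $g=3$, it has angle at least $2$, and the through chain has angle at least $1$.

\emph{Case 2: $1\le g\le3$ and there is no corner at $\infty$.} Consecutive chains have different types, so $g\ge2$. Follow the labels of the external edges around the face. They cannot change exactly once. They cannot change exactly twice either, since the two chains involved would be consecutive and of the same type. If they change three times, then (L) shows that all three orders are at least $3$, and Lemma \ref{lem:chains}(2) applies.

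Otherwise all chains are cusps. Two through cusps give $3+3$. A source, a sink and a through cusp give at least $3+1+3$. A source and a sink cusp give at least $5+1$, unless the source cusp is $\cS\cK^*\cS$. In that case the external edges have the label of the puncture, so they are not extreme inputs. Both ends of the sink cusp then contribute $0$, and $\Theta\ge3+3$.

\emph{Case 3: all edges are internal.} Since $\Theta\ge r$, we may assume $r\in\{2,4\}$. The label changes an even number of times. So the number of long links and the number of corners $\cK^*$ have the same parity.

If $r=2$, a corner $\cK^*$ would be adjacent to a long link, which is excluded. So the sink is $\cK$, and the links are both short or both long. Their contributions cancel, by \eqref{eq:positions}.

If $r=4$, we must show that the links contribute at least $-6$. This is clear if at least two are long. If none is long, then $\sum(i'-i)\le2$ by \eqref{eq:positions}. So one link has $i>i'$, and the total is at least $-5$. If exactly one is long, there is a corner $\cK^*$, joined to both sources by short links. The first edge of the long link is then an extreme input with the label of the puncture, which is excluded.
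\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
A closed component has no stems. If it has a crossing but no dipole edge, all its faces are reduced, and Lemma \ref{lem:face} contradicts \eqref{eq:euler}.

Now suppose the diagram has no reducing edge. Its closed components are then circles, and $G$ contains all crossings. Every term in \eqref{eq:euler} is less than $6$, so at least two terms are positive. The corresponding faces are not reduced. Each gives an arc of kind (R1) or (R2).
\end{proof}

\section{The stabilizer}\label{sec:stab}
We show that the trivial diagram reached by reductions is unique up to twists. For this we need reductions that stay away from a prescribed place.

\subsection{Three variants of the count}
In the next three proofs we may assume that there are no reducing edges besides the stems named in the statement. We form $G$ as in \S\ref{sec:angles}, but with one additional vertex $z$. Edges at $z$ are external, and their terms at $z$ are $0$. Each corner at $z$ is a chain by itself.

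\begin{lemma}\label{lem:fork}
Let $P'$ arise from $P$ by a bridge move along an arc $\gamma$, between the stem of $p$ and an edge starting at a crossing. Suppose that the stem of $p$ is extreme in both diagrams, and that neither diagram has a dipole edge. Then $P$ and $P'$ have a common visible reduction disjoint from $\gamma$ and $p$.
\end{lemma}
\begin{proof}
Contract $\gamma$ to a vertex $z$ and delete the edge from $p$ to $z$. Then $z$ has one incoming edge and two outgoing edges, all with the same label. The outgoing edges are extreme inputs. Since $z$ has two through corners, \eqref{eq:euler} still holds. Raise the angles at $z$ from $0,0,3$ to $3/2,3/2,5$. The sum in \eqref{eq:euler} becomes $1$. It suffices to show that reduced faces still have $\Theta\ge6$, because a face that is not reduced gives the required arc.

Lemma \ref{lem:chains}(1) remains true. So consider a reduced face with at most three chains, one of them at $z$. No edge goes from $z$ to $z$ or to $\infty$. Hence the other chains are at crossings, and they are cusps as in Case 2 above. If the corner at $z$ is the source, we get at least $5+1$.

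Otherwise the face has an extreme input with the common label of its external edges. This rules out the chain $\cS\cK^*\cS$. So we are done if there is a source cusp, or if there are two through cusps. There remains the case of a single through cusp, of angle $\theta$. In one of $P,P'$, its two external edges join up to an internal edge, with positions $i$ and $i'\in\{1,m\}$. We have $i\ne i'$ by hypothesis. The computation in Case 3 gives
\[
\theta-\alpha(i)-\beta(i')+h(i-i')\ge6 .
\]
For $i'\in\{1,m\}$ one has $h(i-i')-\alpha(i)-\beta(i')\le3/2$. Hence $\Theta=\theta+3/2\ge6$.
\end{proof}

In the next two lemmas, $\nu$ is an arc that joins two punctures and is otherwise disjoint from $P$. We contract $\nu$ to the vertex $z$ and keep the two stems. Then $z$ has two sources, each of angle $3$, and Euler's formula gives
\begin{equation}\label{eq:euler0}
\sum_f\bigl(6-\Theta(f)\bigr)=0 .
\end{equation}

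\begin{lemma}\label{lem:unequal}
Suppose the ends of $\nu$ have labels $s\ne t$, with $m_{st}<\infty$. Suppose that at least one of the two stems ends at a crossing, and that neither ends at a crossing of type $\{s,t\}$. Then some reducing arc is disjoint from $\nu$.
\end{lemma}
\begin{proof}
Lower both angles at $z$ to $2$, so that the sum in \eqref{eq:euler0} becomes $2$. Regard each corner at $z$ as a source chain of type $\{s,t\}$ that is not a cusp. Its neighbors do not have this type, and they are not both at $\infty$. So the proof of Lemma \ref{lem:face} applies unchanged, and some face is not reduced.
\end{proof}

\begin{lemma}\label{lem:equal}
Suppose the stems $e,e'$ at the ends of $\nu$ have the same label, and that $e$ is input $1$ of a crossing $X$. Then one of the following holds.
\begin{enumerate}
\item There is a dipole edge, or an arc aimed at an extreme input other than $e$ and disjoint from $\nu$ and from the interior of $e$.
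\item The stem $e'$ is input $3$ of $X$, input $2$ is a stem, and $\nu$ passes just behind its puncture.
\item The two stems are the first inputs of crossings $Y,Z$ of the same type, and output $1$ of $Y$ is input $2$ of $Z$. These three edges and $\nu$ bound a disk with no vertex in its interior.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume none holds. No sink contains two punctures, since we could slide them to the right. Thus a face can fail to be reduced only because of the extreme input $e$.

Let $f$ and $f'$ be the faces to the left and right of $e$. They contain the corners at $z$, and all other faces are reduced. If $f=f'$, this face has at least four chains. Then $\Theta(f)\ge8$, contradicting \eqref{eq:euler0}. For $f\ne f'$ we get a contradiction by showing that $\Theta(f)\ge11/2$ and $\Theta(f')\ge7$.

If $f$ has at least three chains, then $\Theta(f)\ge3+3/2+1$. Otherwise it consists of the corner at $z$ and a sink cusp beginning with $\cT$. By \eqref{eq:crude} we may assume $r=1$. The chain $\cT\cK^*\cT$ would give an arc aimed at $e'$. So the chain is $\cT\cK$, with angle $4-h(i'-1)+\beta(m+2-i')$. The case $i'=2$ is (3). For $i'\ge3$ the angle is at least $5/2$, as required.

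If $f'$ has at least four chains or a corner at $\infty$, the corresponding estimates in Lemma \ref{lem:face} give $\Theta(f')\ge7$, because the angle at $z$ is $3$ rather than $2$. Otherwise its other chains are cusps. Since $e$ enters a sink of $f'$, no internal edge of $f'$ joins $\cT$ to $\cK^*$. So the proof of Lemma \ref{lem:chains}(3) applies, and three chains give at least $3+3+1$.

Finally, suppose $f'$ consists of the corner at $z$ and a sink cusp. If $r=1$, this cusp is $\cK^*$ or $\cK\cT$, and we are in case (2) or (3). If $r\ge5$, use \eqref{eq:crude}. If $r=3$, it suffices that one link contributes at least $-1$. Otherwise both links are short with $i<i'$. The link into $X$ has $i'\le3$, and hence $i=2$. By \eqref{eq:positions} the other link has $i=m$, contradicting $i<i'$.
\end{proof}

\subsection{The coset of a diagram}
\begin{proposition}\label{prop:chi}
There is a map $\chi$ from diagrams to $B_n/E_u$, with $\chi(bP_0)=bE_u$, which is invariant under free equivalence, reductions and twists.
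\end{proposition}
\begin{proof}
We use induction on the number $k$ of crossings. For $k=0$, delete the circles and put $\chi(bP_0)=bE_u$. Invariance under twists is \eqref{eq:twist}. Invariance under free equivalence is the theorem of \cite{NV}. It also follows from Lemma \ref{lem:free}(1), because a bridge move between two stems is a half twist, as observed in \cite[\S6.1]{NV}.

Now let $k\ge1$, and assume $\chi$ has been constructed for fewer than $k$ crossings. For a diagram $P$ with $k$ crossings and a reducing arc $\mu$, put $v(\mu)=\chi(P/\mu)$.

\medskip
\emph{Step 1. Let $Q,Q'$ have fewer than $k$ crossings and agree outside a disk $U$. Suppose they have the same monodromy in $U$, and that the word along $\partial U$ is conjugate in $F$ to a positive word of length at most $2$. Then $\chi(Q)=\chi(Q')$.}

Apply Lemma \ref{lem:free}(2) to a collar of $\partial U$, in the same way for both diagrams. We may then assume that $\partial U$ reads the positive word itself. By Proposition \ref{prop:exist} we can reduce both diagrams until they are trivial in $U$. By Lemma \ref{lem:two} they are then related by twists.

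\medskip
\emph{Step 2. Let $\mu,\mu'$ be reducing arcs with disjoint interiors. Then $v(\mu)=v(\mu')$ in each of the following cases.}
\begin{enumerate}
\item[(a)] \emph{They have no common endpoint.}
\item[(b)] \emph{They have exactly one common endpoint, and $\mu$ joins two crossings.}
\item[(c)] \emph{They are dipole edges of $P$ between the same two crossings.}
\item[(d)] \emph{They start at different punctures and are aimed at the two extreme inputs of one crossing.}
\end{enumerate}

In (a) the two reductions commute. In (b), let $U$ be a neighborhood of $\mu\cup\mu'$. If $\mu'$ also joins two crossings, then $P/\mu$ and $P/\mu'$ each have a single vertex in $U$, so they are freely equivalent. Otherwise $\partial U$ reads a conjugate of a letter, and Step 1 applies.

In (c), the two crossings are mirror images, and both edges join corresponding places. So each boundary curve of a neighborhood of $\mu\cup\mu'$ reads a word of the form $ww^{-1}$. Apply Step 1 to the disk bounded by the outer curve.

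In (d) we may assume that both arcs are stems. Inputs $2,\dots,m-1$ spell the same word as outputs $1,\dots,m-2$. So the boundary of a neighborhood of $\mu\cup\mu'$ reads a conjugate of the last two output letters, and Step 1 applies.

\medskip
\emph{Step 3. If $\mu,\mu'$ have disjoint interiors, start at different punctures and are aimed at the same input, then $v(\mu)=v(\mu')$.}

By symmetry we take this to be input $1$. By Lemma \ref{lem:free}(2) we may assume that $\mu$ is a stem $e$ and that the interior of $\mu'$ misses $P$. Let $\nu$ join the two punctures by running next to $\mu'$ and back next to $\mu$. Put $H=H_\nu^{\pm1}$, with the sign chosen so that $\mu'=H\mu$. We may draw $\mu'$ close to $\nu\cup e$. Now apply Lemma \ref{lem:equal}.

In case (1), Step 2 compares the new arc with both $\mu$ and $\mu'$.

In case (3), both crossings have inputs $sw$ and outputs $ws'$. The boundary of a neighborhood of the disk reads $ws'^2w^{-1}$ in $F$, and Step 1 applies.

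In case (2), let the first three inputs have labels $s,t,s$, and put $Q=P/\mu$. Since $HP$ is freely equivalent to $P$, we have $v(\mu')=\chi(HQ)$. Consider the braid group of a disk containing just the three punctures and $X$, with base point behind the punctures. In this group $H=a_{13}^{\pm1}$. The free monodromy of $Q$ in this disk is
\[
(x,t,s),\qquad x=\langle ts\rangle_m\langle ts\rangle_{m-1}^{-1}.
\]
The diagram $Q'=\sigma_2^{-m}Q$ is a twist of $Q$. By \eqref{eq:pair}, the first and third entries of its free monodromy both equal $x$. Hence $HQ'$ is freely equivalent to $Q'$. As $HQ'$ is a twist of $HQ$, we get
\[
\chi(Q)=\chi(Q')=\chi(HQ')=\chi(HQ).
\]

\medskip
\emph{Step 4. All visible reductions of $P$ have the same value.}

By Proposition \ref{prop:exist}, it suffices to compare two of them when one is an edge or when they belong to different regions. They then use different punctures. If neither is of kind (R2), their interiors are disjoint and Steps 2 and 3 apply.

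Suppose $\mu$ is of kind (R2), at a crossing $Z$. If $\mu'$ does not end at $Z$, the arcs can be drawn disjointly. If $\mu'$ is a dipole edge at $Z$, take a neighborhood of $\mu'$ and the two stems. Its boundary reads a conjugate of a positive word of length $2$, so Step 1 applies.

If $\mu'$ is aimed at an input of $Z$, draw its last part on the outer side of that input. If $\mu'$ is also of kind (R2), choose the names so that its stems lie to the left of those of $\mu$, and perform the slides for $\mu$ closer to $Z$ than those for $\mu'$. The interiors are then disjoint, and Step 2(d) or Step 3 applies.

We define $\chi(P)$ to be the common value.

\medskip
\emph{Step 5. $\chi$ is invariant under free equivalence and reductions.}

Small circles clearly have no effect. Let $P,P'$ differ by a bridge move. Suppose one of them has no reducing edge. Then it has a visible reduction belonging to a region other than the one containing the bridging arc. This reduction is visible in both diagrams.

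So choose reducing edges $\mu\subset P$ and $\mu'\subset P'$, taking dipole edges when possible. We may assume that the move alters both.

Suppose the move merges $\mu$ with a circle; the inverse move is symmetric. If $\mu$ lies inside the circle, apply Step 1 to a slightly larger disk. Suppose it lies outside. If the circle encloses no crossing, then $\mu$ and $\mu'$ are isotopic. If it encloses a crossing, it encloses a dipole edge by Proposition \ref{prop:exist}. That edge is common to $P$ and $P'$.

Otherwise the move involves two distinct edges. Then $\mu$ and $\mu'$ share their initial part or their final part, but not both, and can be drawn with disjoint interiors. If one is a dipole edge, they have exactly one common endpoint. Indeed, two dipole edges between the same crossings that share a position at one end also share it at the other. So Step 2(b) applies.

If both are stems with the same final part, use Step 3. If both are stems of the same puncture, look at the second edge involved in the move. If it is a stem, replace $\mu'$ by the stem of $P'$ with the same final part as $\mu$, and use Step 3. If it is not a stem, Lemma \ref{lem:fork} gives a common visible reduction.

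Thus $\chi$ is invariant under free equivalence. Every reducing arc is visible in some freely equivalent diagram, so $\chi$ is also invariant under reductions.

\medskip
\emph{Step 6. $\chi$ is invariant under twists.}

Let the twist be along $\nu$, with labels $s,t$ and $m=m_{st}$. If $s=t$, it is a free equivalence. So let $s\ne t$. It suffices to find a reducing arc disjoint from $\nu$, because the corresponding reduction commutes with the twist. If neither stem at $\nu$ is extreme, Proposition \ref{prop:exist} provides one. If one stem is extreme and neither ends at a crossing of type $\{s,t\}$, Lemma \ref{lem:unequal} does.

Suppose then that a stem ends at a crossing $Z$ of type $\{s,t\}$. Apply Lemma \ref{lem:free}(2) to a neighborhood of $\nu$ and this stem. We may thus assume that the two stems are consecutive inputs of $Z$, with $\nu$ the short arc between their punctures.

If $m\ge4$, slide them to positions $2,3$, where neither is extreme.

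If $m=2$, reduce along one stem in $P$ and along its image in the twisted diagram. Then apply Step 1 to a neighborhood of $Z$ and the two stems.

If $m=3$, slide them to positions $1,2$. If input $3$ is a stem, it is the required arc. Otherwise consider the slide to positions $2,3$. A dipole edge before or after this slide is disjoint from $\nu$. If there is none, Lemma \ref{lem:fork} applies to the slide. The arc $\nu$ lies in the bigon cut off by the bridging arc between inputs $1$ and $3$. The puncture at input $2$ gives no reduction in this bigon, because its label differs from that of the two sides. So the arc given by the lemma misses $\nu$.
\end{proof}

\subsection{The proof}
The argument of Step 1 now applies to any number of crossings, so $\chi$ is invariant under local moves. A dipole move is a reduction or the inverse of one. By Lemma \ref{lem:moves}, $\chi$ therefore depends only on the monodromy. If $b\cdot u=u$, then
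\[
bE_u=\chi(bP_0)=\chi(P_0)=E_u .
\]
This proves Theorem \ref{th:main}(2) under (L).

\section{Graph products}\label{sec:graph}
The following proposition completes the proof of Theorem \ref{th:main}.

\begin{proposition}\label{prop:graph}
Let $A$ be a graph product of Artin groups $A_v$. If the conclusions of Theorem \ref{th:main} hold for all tuples in each $A_v$, then they hold for all tuples in $A$.
\end{proposition}

Say that distinct indices $v,w$ \emph{commute} if the labels between $S_v$ and $S_w$ equal $2$. The edges of a diagram with labels in $S_v$ form a diagram $P_v$ over $A_v$, which we call a \emph{layer}. Distinct layers meet transversally if they commute, and are disjoint otherwise. A \emph{line diagram} is a diagram whose layers are all trivial. It is a union of $n$ embedded \emph{lines}, each running from a puncture to $\partial D$.

\begin{lemma}\label{lem:lines}
The map $bP_0\mapsto bE_u$ extends to a map $\chi$ on line diagrams such that $\chi(P)=bE_u$ implies that $P$ has monodromy $b\cdot u$. It is invariant under the following operations.
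\begin{enumerate}
\item Isotopies of the layers, each fixing its own punctures, during which non-commuting layers stay disjoint.
\item Twists of a single layer $P_v$, along arcs that miss the other layers not commuting with $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first crossing on a line can be removed by pushing the transverse line back over the puncture. This reduction gives another line diagram. We define $\chi$ by repeating it. By induction on the number of crossings, we show that the result is independent of choices and invariant under twists of the whole diagram.

Two reductions at different crossings commute. Two reductions at the same crossing give diagrams that are trivial in a disk with two punctures and agree outside it. These differ by twists, by Lemma \ref{lem:two}.

Now consider a twist along an arc joining $p$ and $p'$. If the line of a third puncture has a crossing, its reduction commutes with the twist. Otherwise cut $D$ along all the other lines. The twist and all reductions take place in the resulting disk with two punctures, and Lemma \ref{lem:two} applies again.

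A generic isotopy as in (1) is composed of reductions, their inverses, and Reidemeister moves involving two or three lines. For a Reidemeister move in a disk $U$, choose a line through $U$. Remove its crossings up to its entry into $U$; these reductions commute with the move. Then remove its crossings in $U$. The two resulting diagrams are isotopic. This proves invariance under (1).

For (2), use (1) to push the other layers along the twisting arc and off its end. The operation becomes a twist of the whole diagram.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
We first note a way to preserve monodromy. Suppose a disk meets only $P_v$ and layers commuting with $v$. We may change $P_v$ inside it, provided that paths across the disk read the same elements of $A_v$. The monodromy in $A$ is unchanged, since the letters from $S_v$ commute with all other letters in the disk.

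Given a diagram $P$, delete the closed components of its layers. This preserves the monodromy if at each stage we choose a component that encloses the least area. Indeed, a component of the same layer or of a non-commuting layer enclosed by it would be closed and smaller.

Next choose sets $N_v\supset P_v$ with the following properties. Each is a disjoint union of disks, and meets $\partial D$ only in small intervals around the ends of $P_v$. The sets $N_v,N_w$ are disjoint when $v\ne w$ do not commute. For example, take thin neighborhoods of the components and fill in their holes. No component of the same or a non-commuting layer lies in a hole, since all components now reach $\partial D$. Every other choice contains a choice of this kind.

In each disk of $N_v$, the layer $P_v$ has a positive boundary word. By conclusion (1) for $A_v$, we can replace it there by a trivial diagram with the same monodromy. Doing this for all $v$ gives a line diagram $L$ with the same monodromy as $P$. Lemma \ref{lem:lines} now proves conclusion (1) for $A$.

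Put $\chi(P)=\chi(L)$. For fixed $N_v$, conclusion (2) for $A_v$ shows that any two choices of $L$ differ by the operations in Lemma \ref{lem:lines}. Shrinking to filled thin neighborhoods shows that $\chi(P)$ does not depend on the $N_v$ either. It remains to check invariance under the moves of Lemma \ref{lem:moves}.

A dipole move between two different layers is an isotopy of one of them. We carry $N_v$ and the lines in it along, and use Lemma \ref{lem:lines}(1).

Any other move takes place in a disk $U$ whose boundary meets at most one layer, say $P_v$. The other layers meet $U$ only in closed components, which are deleted. Consider the component of $P_v\cup U$ containing $U$. If it misses $\partial D$, the move affects only closed components. Otherwise let $N_v$ be the filled thin neighborhood of those components of $P_v\cup U$ that reach $\partial D$. This choice works before and after the move, and the monodromy of the layer in each disk is unchanged. So we can use the same $L$.

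Thus $\chi$ depends only on the monodromy. As before, $b\cdot u=u$ implies $bE_u=E_u$.
\end{proof}

\section{The membership problem}\label{sec:member}
We prove Corollary \ref{cor:member}. Let $H$ be generated by elements $a_{ij}^{e_{ij}}$, where $e_{ij}=e_{ji}\ge0$. Suppose $e_{ij}=1$, and let $k$ be a third index. One of $a_{ij}^{\pm1}$ carries $A_{jk}$ to $A_{ik}$. So we may replace both $e_{ik}$ and $e_{jk}$ by their greatest common divisor without changing $H$. Repeat this until nothing changes.

The relation ``$i=j$ or $e_{ij}=1$'' is now an equivalence relation, and $e_{ij}$ depends only on the classes of $i$ and $j$. Let $S$ be the set of classes and $u_i$ the class of $i$. Take the $e_{ij}$ as Coxeter labels, reading $0$ as $\infty$. Then $H=E_u$.

If the nonzero exponents were all odd, the Artin group is of large type. If they were all at most $2$, it is right-angled. In both cases Theorem \ref{th:main} gives
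\[
b\in H\iff b\cdot u=u\ \text{ in }A^n .
\]
The word problem is solvable in Artin groups of large type \cite{Ch} and in right-angled Artin groups \cite{Gr}. So this condition can be decided.\qed

\begin{thebibliography}{99}
\bibitem{AS} K.~Appel and P.~Schupp, \emph{Artin groups and infinite Coxeter groups}, Invent. Math. \textbf{72} (1983), 201--220.
\bibitem{BKL} J.~Birman, K.~H.~Ko and S.~J.~Lee, \emph{A new approach to the word and conjugacy problems in the braid groups}, Adv. Math. \textbf{139} (1998), 322--353.
\bibitem{BP} W.~Bogley and S.~Pride, \emph{Aspherical relative presentations}, Proc. Edinburgh Math. Soc. \textbf{35} (1992), 1--39.
\bibitem{survey} R.~Boyd, M.~Dougherty, J.~McCammond, R.~Morris-Wright, C.~Postel-Vinay and M.~Soergel, \emph{The geometry of the pure Hurwitz action}, arXiv:2612.30982.
\bibitem{Ch} A.~Chermak, \emph{Locally non-spherical Artin groups}, J. Algebra \textbf{200} (1998), 56--98.
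\bibitem{Ge} S.~Gersten, \emph{Reducible diagrams and equations over groups}, in: Essays in group theory, Springer, 1987, 15--73.
\bibitem{Gr} E.~Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.
\bibitem{Ka} S.~Kamada, \emph{Graphic descriptions of monodromy representations}, Topology Appl. \textbf{154} (2007), 1430--1446.
\bibitem{LLS} J.~Li, Y.~Li and H.-Y.~Sun, \emph{Symplectic isotopy of nodal plane curves and fillings of transverse links}, arXiv:2612.45384.
\bibitem{Lo1} M.~L\"onne, \emph{Hurwitz stabilisers of some short redundant Artin systems for the braid group $\mathrm{Br}_3$}, arXiv:math/0406154.
\bibitem{Lo2} M.~L\"onne, \emph{Presentations of subgroups of the braid group generated by powers of band generators}, arXiv:0904.1469.
\bibitem{NV} A.~Nordskova and M.~Van den Bergh, \emph{Subgroups of braid groups generated by Birman-Ko-Lee generators}, arXiv:2410.13544.
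\bibitem{OB} S.~O'Brien, \emph{The dual Artin isomorphism for Artin groups of XL type}, arXiv:2606.13296.
\bibitem{Or} S.~Yu.~Orevkov, \emph{On the Hurwitz action on quasipositive factorizations of 3-braids}, arXiv:1409.4726.
\end{thebibliography}
\end{document}
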